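# Inverse Primakoff Detection of Solar Axions beyond the Isolated Atom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Predictions for the inverse Primakoff signal in liquid xenon add up isolated atoms in vacuum. Yet the photon wavelength is comparable to the atomic spacing, and the photon is absorbed within microns. We derive the rate in the medium. The sum over all electronic final states is fixed by static x-ray scattering functions, with an explicit error below 1% of the solar count. Exact sum rules limit the effect of photon reabsorption to 0.4%, and a packing inequality bounds interatomic interference. With a hard-sphere structure factor, the cross section at 1–1.5 keV is about half the isolated-atom sum of elastic and inelastic channels. The total count is 7% above the elastic prediction now in use. In crystals, absorption preserves each Bragg line, even with the Borrmann effect. The suppression by up to $10^3$ proposed for these detectors therefore does not occur.

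---

An axion with the interaction

$$\mathcal L\supset-\tfrac14\, g\,aF_{\mu\nu}\tilde F^{\mu\nu}\tag{1}$$

converts into a photon in the electric field of an atom. Gao *et al.* [1] and Dent *et al.* [2] showed that this process makes xenon detectors sensitive to $g$ alone, and applied it to the XENON1T excess [3]. XENONnT later excluded the excess and adopted the process in its solar axion model [4].

Write the cross section per atom as $\sigma=\frac12\alpha g^2I(E)$. For a light axion of energy $E$, the standard prediction is that of Abe, Hamaguchi and Nagata [5],

$$I_0(E)=\int_0^{2E}\frac{dq}{q}\Big(1-\frac{q^2}{4E^2}\Big)[Z-F(q)]^2 ,\tag{2}$$

where $F$ is the relativistic Hartree–Fock form factor. Ref. [5] also estimated excitation and ionization in a closure approximation, and Wu *et al.* [6] computed these channels for single atoms. Current analyses still use Eq. (2) [7].

The medium has been studied only for crystals, where conversion proceeds through Bragg reflections [8, 9]. There, Dent, Dutta and Thompson [10] argued heuristically that photon absorption can suppress the rate by more than $10^3$. Since xenon is also opaque at these energies, that argument would call Eq. (2) into question for the liquid as well.

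In this letter we compute the rate in dense, absorbing matter. Structure factors are familiar from Primakoff production in plasmas [11]. The new elements are their use in a liquid detector and the four bounds and sum rules stated below. We first derive the inclusive rate, and then constrain the effects of reabsorption and atomic arrangement. We next give results for liquid xenon, and finally extend the argument to crystals. Throughout, the axion mass is neglected and $1\,\text{Å}^{-1}=1.973$ keV.

***Detection in a dense medium.***— A calorimeter records the full energy $E$, however it is shared between the photon and the target. The observable is therefore the sum over final states. We use one-photon exchange and an isotropic target of atomic density $n$. The electrons are nonrelativistic and start in their ground state. The nuclei are held fixed during the collision, and their positions are averaged afterwards.

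Let the axion and photon have four-momenta $p$ and $k$. The target takes energy $\nu=E-k^0\ge0$ and momentum of magnitude $q$, so that $Q^2\equiv q^2-\nu^2=2p\cdot k$. Summing over photon polarizations gives

$$n\sigma=\frac1{2E}\int\frac{d^3k}{(2\pi)^32k^0}\,\frac{2\pi L^{\mu\nu}W_{\mu\nu}}{Q^4},\qquad 
L^{\mu\nu}=\frac{g^2Q^2}{2}\Big(p^\mu k^\nu+k^\mu p^\nu-\frac{Q^2}{2}\eta^{\mu\nu}\Big).$$

Here $W_{\mu\nu}(q,\nu)$ is the current correlator of the target per unit volume. Write $W_{00}=e^2ns_L$, and let $e^2ns_T$ be the sum of the two transverse components. We use current conservation and the kinematic relations

$$d\Omega=\frac{2\pi q\,dq}{Ek^0},\qquad (2Ek^0\sin\theta)^2=Q^2[(2E-\nu)^2-q^2].$$

They give

$$I=\int_0^{2E}\frac{dq}{q}\int_0^{\min(q,\,2E-q)}d\nu\,(\kappa_Ls_L+\kappa_Ts_T),\tag{3}$$

$$\kappa_L=\Big(1-\frac{\nu^2}{q^2}\Big)\frac{(2E-\nu)^2-q^2}{4E^2},\qquad\kappa_T=\frac{(2E-\nu)^2+q^2}{8E^2}.$$

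The elastic term at $\nu=0$ is included. The function $S_{\rm tot}(q)=\int d\nu\,s_L$ is the equal-time charge structure factor. With $\kappa_0=1-q^2/4E^2$, define

$$I_{\rm st}(E)=\int_0^{2E}\frac{dq}{q}\,\kappa_0\,S_{\rm tot}(q).\tag{4}$$

**Result 1.** *For an orbitally diamagnetic target such as xenon,*

$$-\frac53\,\frac{ZE}{m_e}\le I-I_{\rm st}\le\Big(\ln2+\frac18\Big)\frac{ZE}{m_e},\tag{5}$$

*up to a spin-current term of order $ZE^2/m_e^2$.*

To see this, set $\kappa_L=0$ outside the physical region. Since $\min(1,\nu^2/q^2)\le\nu/q$ and $(1-\nu/2E)^2\ge1-\nu/E$, we have

$$0\le\kappa_0-\kappa_L\le\nu\,(1/E+\kappa_0/q).$$

The $f$-sum rule $\int\nu s_L\,d\nu=Zq^2/2m_e$ holds for interacting electrons in any nuclear configuration. The longitudinal term therefore lies below $I_{\rm st}$ by at most $(Z/2m_e)(2E+4E/3)$. This is the lower bound.

Diamagnetism means that the static current response does not exceed the contact term, so $\int s_T\,d\nu/\nu\le Z/m_e$. The transverse term is then nonnegative and at most

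$$\frac{Z}{m_e}\int_0^{2E}\frac{dq}{q}\min(q,2E-q)\,\frac{4E^2+q^2}{8E^2}=\Big(\ln2+\frac18\Big)\frac{ZE}{m_e}.$$

This is the upper bound.

From here on we treat the atoms as rigid and spherical, as in x-ray diffraction from noble liquids. Then

$$S_{\rm tot}=[Z-F(q)]^2\,S(q)+S_{\rm inc}(q),\tag{6}$$

where $S$ is the structure factor of the nuclei and $S_{\rm inc}$ is the incoherent scattering function. Equation (2) corresponds to $S=1$ and $S_{\rm inc}=0$.

***Constraints from causality and packing.***— We first ask how the medium acts on the outgoing photon in the dominant, elastic channel. An axion moving along $\hat{\mathbf p}$ drives the current $g\nabla a\times\mathbf E_0$, where $\mathbf E_0$ is the static field of the atoms. Define

$$\mathbf u=\hat{\mathbf p}\times\mathbf E_0,\qquad\phi(q)=\frac{Z-F(q)}{q^2}.$$

Per atom, the Fourier components obey $|\mathbf u_{\mathbf q}|^2=e^2q_\perp^2\phi^2S$. Each component is transverse to the photon momentum $\mathbf q+E\hat{\mathbf p}$.

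Give the medium a uniform susceptibility $\chi(E)$. The power delivered by the current, divided by the incident energy flux, is

$$\sigma_{\rm el}=g^2\int\frac{d^3q}{(2\pi)^3}|\mathbf u_{\mathbf q}|^2\,{\rm Im}\,h(E+i0),\qquad h(z)=\frac{z}{q^2+2q_\parallel z-z^2\chi(z)}.\tag{7}$$

This counts every converted axion, including those whose photon is absorbed. For $\chi\to0$, each $\mathbf q$ gives a sharp line at $E_{\mathbf q}=-q^2/2q_\parallel$, and Eq. (7) reduces to the elastic part of Eq. (4).

We assume only that the medium is causal and passive. That is, $\chi$ is analytic with ${\rm Im}(z\chi)\ge0$ for ${\rm Im}\,z>0$. Along the imaginary axis, $z^2\chi\to0$ at the origin and $z^2\chi\to-\omega_p^2$ at infinity, where $\omega_p$ is the plasma frequency.

**Result 2.** *For any attenuation length, the line shape $d\mu=q^2\,{\rm Im}\,h(w)\,dw/\pi w^2$ on the real axis obeys*

$$\int d\mu=1,\qquad\int w\,d\mu=E_{\mathbf q},\qquad\int(w-E_{\mathbf q})^2d\mu=E_{\mathbf q}^2\,\frac{\omega_p^2}{q^2}.\tag{8}$$

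The proof uses the standard moment expansion for passive systems [12]. The function $-1/h=-q^2/z-2q_\parallel+z\chi$ has positive imaginary part in the upper half plane, and hence so does $h$. At infinity,

$$h\simeq\frac1{2q_\parallel}-\frac{q^2+\omega_p^2}{4q_\parallel^2z}.$$

The Herglotz representation is therefore

$$h=\frac{1}{2q_\parallel}+\int\frac{d\rho(w)}{w-z},\qquad\int d\rho=\frac{q^2+\omega_p^2}{4q_\parallel^2},$$

with $d\rho={\rm Im}\,h\,dw/\pi$. At the origin $h\simeq z/q^2$, which gives $\int d\rho/w=-1/2q_\parallel$ and $\int d\rho/w^2=1/q^2$. These three integrals are Eq. (8).

Absorption thus broadens each line but leaves its area and centroid unchanged. To bound the change in the count, we take the Primakoff flux used in Ref. [1],

$$\Phi(E)=6\times10^{10}\,g_{10}^2\,(E/\text{keV})^{2.481}e^{-E/T}\ \text{cm}^{-2}\text{s}^{-1}\text{keV}^{-1},$$

with $T=1.205$ keV and $g_{10}=g/(10^{-10}\,\text{GeV}^{-1})$. A bar will denote the average over this spectrum.

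Let $f(w)=w^2\Phi(|w|)/\int_0^\infty\Phi\,dE$. The Appendix shows that

$$|f(w)-f(w_0)-f'(w_0)(w-w_0)|\le B\,\frac{(w-w_0)^2}{w_0^2},\qquad B=26.1\,T.\tag{9}$$

Equation (8) then gives $|\int f\,d\mu-f(E_{\mathbf q})|\le B\omega_p^2/q^2$. We insert this in Eq. (7), use the symmetry $(\mathbf q,w)\to(-\mathbf q,-w)$, and average $q_\perp^2\to2q^2/3$. The result is

$$|\delta\bar I|_{\rm absorption}\le\tfrac43B\,\omega_p^2\int_0^\infty\phi^2S\,dq .\tag{10}$$

Interference between atoms can be bounded without knowing $S(q)$. We use the fit adopted in Ref. [5],

$$Z-F=\sum_ia_i\big(1-e^{-\beta_iq^2}\big),$$

with $a_i=(20.293,\,19.030,\,8.977,\,1.990)$ and $\beta_i=(0.02488,\,0.00218,\,0.16760,\,0.40697)\ \text{Å}^2$. It gives $\phi_0\equiv\phi(0)=2.861\ \text{Å}^2$.

**Result 3.** *For any arrangement of atoms with separations at least $d$, averaged over orientation, the elastic part of Eq. (4) obeys*

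$$-4.2\,\frac{48\phi_0^2}{d^4}\le\bar I_{\rm el}-\bar I_0\le1.9\,\frac{48\phi_0^2}{d^4}.\tag{11}$$

For $N$ atoms, $S=1+N^{-1}\sum_{i\ne j}\sin(qr_{ij})/qr_{ij}$. Hence $\bar I_{\rm el}-\bar I_0=N^{-1}\sum_{i\ne j}K(r_{ij})$, with

$$K(r)=\frac1r\int_0^\infty q^2\phi^2\,W\sin(qr)\,dq,\qquad W(q)=\frac{\int_{q/2}^\infty\kappa_0\Phi\,dE}{\int_0^\infty\Phi\,dE}.$$

Both $\phi$ and $W$ are positive mixtures of Gaussians in $q$. For the first, $\phi=\sum_ia_i\int_0^{\beta_i}e^{-sq^2}ds$. For the second, the identity $E^{-0.519}\propto\int_0^\infty s^{-0.481}e^{-sE}ds$ makes $\Phi$ a positive mixture of spectra $E^3e^{-E/T'}$. With $y=q/2T'$, each such spectrum has

$$W=\Big(1+y+\frac{y^2}{3}\Big)e^{-y}=\frac1{\Gamma(5/2)}\int_0^\infty t^{3/2}e^{-t-y^2/4t}\,dt .$$

It follows that $\phi^2W=\phi_0^2\int e^{-sq^2}dP(s)$ for a probability measure $P$. In terms of Dawson's integral $D(x)$,

$$K(r)=-\frac{\phi_0^2}{r^4}\int dP(s)\,\Lambda\Big(\frac r{2\sqrt s}\Big),\qquad\Lambda(x)=2x^3\big[(4x^2-2)D(x)-2x\big].$$

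From the tabulated $D$ [13], $\Lambda$ has its minimum $-1.89$ near $x=1.07$ and its maximum $4.19$ near $x=2.34$. It tends to 2 at infinity. Thus $-4.2\le r^4K/\phi_0^2\le1.9$.

The remaining step is a packing argument known from Lennard-Jones clusters [14]. Balls of radius $d/2$ around the atoms are disjoint. Since $r^{-4}$ is subharmonic, its value at each center is at most its mean over the ball. Therefore

$$\sum_{j\ne i}r_{ij}^{-4}\le\frac{6}{\pi d^3}\int_{r>d/2}\frac{d^3r}{r^4}=\frac{48}{d^4},$$

which proves Eq. (11).

***Results.***— We take liquid xenon at 2.86 g/cm³, so $n=0.0131\ \text{Å}^{-3}$ and $\omega_p=31$ eV. All integrals were evaluated by hand quadrature. The central values need two further inputs.

For $S(q)$ we use the Percus–Yevick hard-sphere solution [15], with diameter 4.0 Å and packing fraction 0.44. It gives $S=0.106$, $0.595$, $2.40$ and $0.643$ at $q=1.0$, $1.4$, $1.7$ and $2.4\ \text{Å}^{-1}$.

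For the inelastic term we use $S_{\rm inc}\simeq20q^2/(q^2+6.6\,\text{Å}^{-2})$. This interpolates Hartree–Fock values of roughly 3.8, 9.3 and 13.9 at $q=1.26$, $2.51$ and $3.77\ \text{Å}^{-1}$ [16]. We have not rechecked these rounded values against the table, and we assign this term a 20% uncertainty.

| $E$ (keV) | $I_0$ | $I_{\rm el}$ (liquid) | $I_{\rm inc}$ | $I_{\rm st}$ | $I_{\rm st}/I_0$ | $I_{\rm st}/(I_0+I_{\rm inc})$ |
|---|---|---|---|---|---|---|
| 1 | 0.65 | 0.036 | 0.74 | 0.78 | 1.20 | 0.56 |
| 1.5 | 2.92 | 0.57 | 1.58 | 2.14 | 0.73 | 0.48 |
| 2 | 7.95 | 6.89 | 2.61 | 9.5 | 1.19 | 0.90 |
| 3 | 28.4 | 26.9 | 5.0 | 31.9 | 1.12 | 0.96 |
| 4 | 62.1 | 61.5 | 7.5 | 69.0 | 1.11 | 0.99 |
| solar average | 91.5 | 90.5 | 7.8 | 98 | 1.07 | 0.99 |

*Table I. Cross sections in units of $1.42\times10^{-50}g_{10}^2$ cm². The last two columns compare the liquid with isolated atoms, without and with inelastic channels.*

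Below 1.7 keV the axion cannot transfer enough momentum to reach the first diffraction peak, and the fields of neighboring atoms largely cancel. The elastic channel falls by a factor of 5 at 1.5 keV and by an order of magnitude at 1 keV. Hard spheres underestimate the compressibility, so the elastic entry at 1 keV may be low by about a factor of two. This barely affects the total, which is mostly inelastic there. Adding inelastic channels to the isolated-atom result overestimates the signal at 1–1.5 keV about twofold.

The error in Eq. (5) is $(-0.18,+0.09)$ at 1 keV and $(-0.74,+0.37)$ on the solar average. In Eq. (10), $\int\phi^2dq=20.7\ \text{Å}^3$. Any liquid with $S\le3$ therefore has $|\delta\bar I|_{\rm absorption}\le0.33$, which is below 0.4%. Before detector efficiency, the total rate is

$$R=(0.076\pm0.002)\,g_{10}^4\ \text{per tonne-year},\tag{12}$$

compared with $0.070\,g_{10}^4$ from Eq. (2). The error excludes those of the flux and of $F$. We also neglect reabsorption corrections to the small inelastic term, and absorption of a virtual photon by the emitting atom, which is of higher order in $\alpha$.

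Both extra inputs can be removed. For $d=3.6$ Å, Eq. (11) gives $-9.9\le\bar I_{\rm el}-\bar I_0\le4.5$. For a Hartree–Fock atom with orbital matrix elements $F_{ij}=\langle i|e^{i\mathbf q\cdot\mathbf r}|j\rangle$, the Cauchy–Schwarz inequality gives

$$0\le S_{\rm inc}=Z-\sum_{ij}|F_{ij}|^2\le Z-F^2/Z ,$$

and hence $\bar I_{\rm inc}\le15.6$. Combining these with Eqs. (5) and (10), every liquid structure with this hard core and $S\le3$ satisfies

$$0.062\,g_{10}^4\le R\times(\text{tonne-year})\le0.087\,g_{10}^4.\tag{13}$$

A measured total count thus fixes $g$ to $\pm4\%$ without a model of the liquid.

Equation (13) also limits the scenario of Ref. [1] in which only the photon coupling acts. At the solar bound $g_{10}=4.1$ [17], the 0.65 tonne-year exposure of XENON1T yields at most 16 expected events, against a reported excess of 53 [3]. At the horizontal-branch bound $g_{10}=0.66$ [18], it yields at most 0.011. None of the medium effects considered here can close this gap.

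***Extension to crystals.***— If the attenuation is uniform, Result 2 applies directly to every reciprocal lattice vector $\mathbf G$. In a real crystal $\chi$ is periodic. The photon is then rediffracted, and its absorption can be anomalously weak, which is the Borrmann effect.

Consider one harmonic $\mathbf u_{\mathbf G}e^{i\mathbf G\cdot\mathbf x}$ of the source, with $G_\parallel\ne0$ and Bragg energy $E_{\mathbf G}=-G^2/2G_\parallel$. Solve Maxwell's equations exactly in the periodic medium, and write the conversion rate per unit length as $g^2\,{\rm Im}\,t(E)$. Define the line shape $d\mu=G^2\,{\rm Im}\,t(w)\,dw/(\pi|\mathbf u_{\mathbf G}|^2w^2)$. Let $\epsilon=\langle\omega_p^2\rangle/G^2$, where brackets denote the average over a unit cell.

**Result 4.** *For any local, causal, passive and periodic $\chi$,*

$$\Big|\int d\mu-1\Big|\le\epsilon,\qquad\int w\,d\mu=E_{\mathbf G},\qquad\int(w-E_{\mathbf G})^2d\mu\le2\epsilon E_{\mathbf G}^2 .\tag{14}$$

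The proof is in the Appendix. Germanium has $\langle\omega_p^2\rangle^{1/2}=44$ eV and $G\ge3.8$ keV, so $\epsilon\le1.4\times10^{-4}$. By Chebyshev's inequality, at least 97% of the weight of each line stays within 10% of its Bragg energy.

Equations (9) and (14) also give

$$\Big|\int f\,d\mu-f(E_{\mathbf G})\Big|\le\epsilon\,\big(2B+\sup|f-wf'|\big)\le21\,\epsilon\,f_{\max}.$$

The solar count in a line therefore changes by less than 0.3% of the value it would have at the peak of $f$. As in Refs. [9, 10], reflections are added one at a time. Interference between different source harmonics vanishes for uniform attenuation, and we have not summed it for periodic $\chi$.

These results contradict the suppression proposed in Ref. [10]. A short attenuation length lowers the height of a Bragg line, but it raises the width in proportion. It also confines the *escaping* photons to a surface layer, whereas a calorimeter counts the absorbed ones. The bulk rate of Ref. [9] stands. Its coupling reach is $10^{3/4}\simeq5.6$ times better than a thousandfold suppression would allow.

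***Conclusions.***— We have replaced the isolated-atom inverse Primakoff rate by an inclusive rate in matter, with explicit bounds on the closure, reabsorption and interference corrections. In liquid xenon the total count rises by 7%, so existing limits on $g$ tighten by only about 2%. The larger changes lie below 2 keV, where liquid order removes most of the elastic signal. In crystals, photon absorption does not reduce the sensitivity.

The main remaining uncertainty in the liquid calculation is $S_{\rm inc}$. Equations (4) and (6) allow both it and $S(q)$ to be taken from x-ray scattering data on the liquid itself.

***Appendix: Flux weight and periodic media.***— We first prove Eq. (9). With $x=|w|/T$, the weight is $f=Cx^{4.481}e^{-x}$, where $C=T/\Gamma(3.481)=T/3.255$. Direct maximization gives

$$f_{\max}=9.39\,C,\qquad\sup|wf'|=14.1\,C,\qquad\sup|w^2f''|=42.1\,C.$$

If $|w-w_0|\le|w_0|/2$, Taylor's theorem gives Eq. (9) with the constant $2\times42.1\,C$. Otherwise, bounding the terms separately gives the smaller constant $(4\times9.39+2\times14.1)\,C$. Hence $B=85\,C=26.1\,T$ suffices.

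To prove Result 4, we adapt the use of passivity at complex frequency from photonics [19]. Causality, passivity and the $f$-sum rule give

$$z\chi(\mathbf x,z)=\int\frac{d\lambda_{\mathbf x}(w)}{w-z},\qquad d\lambda_{\mathbf x}\ge0,\qquad\int d\lambda_{\mathbf x}=\omega_p^2(\mathbf x).$$

We take $\omega_p^2(\mathbf x)$ to be bounded above and away from zero. For $\Delta={\rm Im}\,z>0$, the Cauchy–Schwarz inequality gives

$$|z\chi|^2\le\omega_p^2\,{\rm Im}(z\chi)/\Delta .\tag{15}$$

Remove the factor $e^{iz\hat{\mathbf p}\cdot\mathbf x}$ from the fields and the current, and let $\mathcal D=\nabla+iz\hat{\mathbf p}$. The periodic amplitudes obey

$$\mathcal D\times\mathbf e=iz\mathbf b,\qquad\mathcal D\times\mathbf b=-iz(1+\chi)\mathbf e+\mathbf j.$$

Set $\mathbf e=i\boldsymbol\psi$. Take the real part of the cell average of $\mathbf b^*\cdot(\mathcal D\times\mathbf e)-\mathbf e^*\cdot(\mathcal D\times\mathbf b)$. The gradient terms drop out, leaving

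$${\rm Im}\langle\mathbf j^*\!\cdot\boldsymbol\psi\rangle=\Delta\big\langle|\mathbf e|^2+|\mathbf b|^2-2\,{\rm Re}\,\hat{\mathbf p}\cdot(\mathbf e\times\mathbf b^*)\big\rangle+\big\langle{\rm Im}(z\chi)|\boldsymbol\psi|^2\big\rangle.\tag{16}$$

Both terms are nonnegative, and their sum is positive definite. The solution is therefore unique and analytic in $z$. For $\mathbf j=\mathbf u_{\mathbf G}e^{i\mathbf G\cdot\mathbf x}$, the function $t=\langle\mathbf j^*\cdot\boldsymbol\psi\rangle$ has ${\rm Im}\,t\ge0$.

The vacuum solution is $\boldsymbol\psi_0=z\mathbf j/(G^2+2G_\parallel z)$, which has constant modulus. The difference $\boldsymbol\psi-\boldsymbol\psi_0$ solves the vacuum equations with source $\mathbf j'=z\chi\boldsymbol\psi$. Equation (16) with $\chi=0$ then gives ${\rm Im}\langle\mathbf j'^*\cdot(\boldsymbol\psi-\boldsymbol\psi_0)\rangle\ge0$.

Let $Y^2=\langle|\mathbf j'|^2/\omega_p^2\rangle$. Using Eq. (15), then the last inequality, then Cauchy–Schwarz, we find

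$$\Delta Y^2\le\big\langle{\rm Im}(z\chi)|\boldsymbol\psi|^2\big\rangle\le|\langle\mathbf j'^*\!\cdot\boldsymbol\psi_0\rangle|\le Y\langle\omega_p^2\rangle^{1/2}|\boldsymbol\psi_0|.$$

Projecting the vacuum equations on the source harmonic gives

$$t-t_0=\frac{z\,\mathbf u_{\mathbf G}^*\cdot\mathbf j'_{\mathbf G}}{G^2+2G_\parallel z},$$

where $t_0$ is the vacuum value and $|\mathbf j'_{\mathbf G}|\le\langle\omega_p^2\rangle^{1/2}Y$. Thus $|t-t_0|\le\langle\omega_p^2\rangle|\boldsymbol\psi_0|^2/\Delta$. In terms of $\tau=G^2t/|\mathbf u_{\mathbf G}|^2$, this reads

$$|\tau-\tau_0|\le\frac{\epsilon\,|\tau_0|^2}{\Delta},\qquad\tau_0=\frac{zE_{\mathbf G}}{E_{\mathbf G}-z}.\tag{17}$$

Now put $z=iy$. As $y\to\infty$, Eq. (17) and the Herglotz representation give

$$\tau=-E_{\mathbf G}+\int\frac{w^2\,d\mu(w)}{w-z},\qquad\Big|\int w^2d\mu-E_{\mathbf G}^2\Big|\le\epsilon E_{\mathbf G}^2 .$$

As $y\to0$, we have $|\tau-\tau_0|\le\epsilon y$ and $\tau_0\simeq iy$. The imaginary part gives $|\int d\mu-1|\le\epsilon$, and the real part gives $\int w\,d\mu=E_{\mathbf G}$. Expanding $(w-E_{\mathbf G})^2$ in these three moments completes the proof of Eq. (14).
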